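\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,chngcntr}
\counterwithin{table}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\m}{\mathrm{mindeg}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\par\smallskip\noindent\textsc{#1}\par\smallskip\noindent}

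\begin{document}
\title[Minimal degree of transitive groups]{On the minimal degree of transitive permutation groups with stabiliser a $p$-group or a soluble group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a transitive permutation group of degree $n$ with no non-trivial normal $p$-subgroup, whose point stabiliser is a $p$-group. By results of Poto\v{c}nik and Spiga for $p=2$ and of Gheri for all $p$, the minimal degree of $G$ is at least $\frac{p}{p+1}n$. We improve this to the sharp bound $\frac{p^2}{p^2+1}n$, unless $G$ has a subnormal subgroup of one of two kinds; for $p=2$ these are $\Sym(3)$ and $\PSL_3(2)$. We also show that an element fixing at least $\varepsilon n$ points lies in a subnormal subgroup of order bounded in terms of $\varepsilon$. Finally, we extend the bound $\frac23n$ to soluble stabilisers, where exactly seven simple groups give exceptions. The proofs use the classification of finite simple groups.
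\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups in this paper are finite. For a permutation group $G$ on a set $\Omega$ and $g\in G$, we write $\fpr_\Omega(g)$ for the proportion of points fixed by $g$. The \emph{minimal degree} $\m_\Omega(G)$ is the least number of points moved by a non-identity element. After the work of Liebeck and Saxl~\cite{LS} and of Guralnick and Magaard~\cite{GM}, the primitive groups with $\m_\Omega(G)<2|\Omega|/3$ were determined by Burness and Guralnick~\cite{BG}.

Without assuming primitivity, Poto\v{c}nik and Spiga~\cite{PS} proved that $\m_\Omega(G)\ge 2|\Omega|/3$ when $G$ is transitive, the stabiliser $G_\omega$ is a $2$-group and $\bO_2(G)=1$. A classification-free result of Gheri on subnormalisers (Lemma~\ref{l:gheri} below) gives $\fpr_\Omega(g)\le 1/(p+1)$ in the same situation for any prime $p$. For $p=3$ and groups with trivial soluble radical, he also obtained the bound $1/6$ \cite[Proposition~3.1]{Gh2}.

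Our first theorem shows that fixed point ratios near $1/(p+1)$ always come from specific subnormal subgroups.

\begin{theorem}\label{t:gap}
Let $G$ be a transitive permutation group on $\Omega$ with $\bO_p(G)=1$ such that $G_\omega$ is a $p$-group. If $1\ne g\in G$ and $\fpr_\Omega(g)>1/(p^2+1)$, then $g$ has order $p$ and lies in a subnormal subgroup $S$ of $G$ for which one of the following holds:
\begin{enumerate}
\item[(a)] the Sylow $p$-subgroups of $S$ have order $p$, and their number $\nu$ is at most $p^2$;
\item[(b)] $S\cong\SL_3(p)$ or $\PSL_3(p)$, and $g$ is a transvection.
\end{enumerate}
In particular, $\m_\Omega(G)\ge p^2|\Omega|/(p^2+1)$ if $G$ has no such subnormal subgroup.
\end{theorem}

The constant is optimal for every $p$, as $\PSL_2(p^2)$ shows. The exceptions are also exact. If $G_\omega$ is a Sylow subgroup, then by Lemma~\ref{l:basic} the ratio $\fpr_\Omega(g)$ equals $1/\nu$ in (a) and $\frac{2p+1}{(p+1)(p^2+p+1)}$ in (b), and both exceed $1/(p^2+1)$. When $p=2$, a group as in (a) has three involutions, which generate a normal subgroup $\Sym(3)$. This gives the following strengthening of~\cite{PS}.

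\begin{corollary}
Let $G$ be transitive on $\Omega$ with $\bO_2(G)=1$ such that $G_\omega$ is a $2$-group. If $G$ has no subnormal subgroup $\Sym(3)$, then $\m_\Omega(G)\ge 16|\Omega|/21$. If it has no subnormal subgroup $\PSL_3(2)$ either, then $\m_\Omega(G)\ge 4|\Omega|/5$. Both bounds are attained.
\end{corollary}

The same phenomenon occurs at every threshold.

\begin{theorem}\label{t:bounded}
There is a function $f$ with the following property. If $G$ is as in Theorem~$\ref{t:gap}$ and $\fpr_\Omega(g)\ge\varepsilon>0$, then $g$ lies in a subnormal subgroup of $G$ of order at most $f(\varepsilon)$.
\end{theorem}

Conversely, if $G_\omega$ is a Sylow subgroup, then a $p$-element of a subnormal subgroup $S$ has fixed point ratio at least $1/|S|$. We do not determine the optimal $f$; transpositions in $\Sym(m)$ show that $f(1/m)\ge m!$ for $m\ge5$.

In~\cite{PS} the hypotheses imply that $G_\omega$ contains no non-trivial subnormal subgroup of $G$. Our last theorem assumes only this and $\bO_2(G)=1$. The first condition holds in every quasiprimitive group. For soluble $G_\omega$, it says that the Fitting subgroup $\bF(G)$ is semiregular. Some such condition is needed, since $\Sym(3)\wr C_k$ has minimal degree $2$ on $3k$ points.

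\begin{theorem}\label{t:sol}
Let $G$ be transitive on $\Omega$ with $\bO_2(G)=1$, and suppose that $G_\omega$ contains no non-trivial subnormal subgroup of $G$. If $\m_\Omega(G)<2|\Omega|/3$, then $G$ has a component $L$ such that $T=L/\bZ(L)$ is alternating, $M_{22}$, or a linear, symplectic or orthogonal group over a field of order at most $3$.

If moreover $G_\omega$ is soluble, then $L$ can be chosen so that $T$ is in Table~$\ref{tab:c}$ and $\m_\Omega(G)\ge(1-c(T))|\Omega|$. In particular, $\m_\Omega(G)\ge 2|\Omega|/5$ whenever $G_\omega$ is soluble.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|ccccccc}
$T$&$\Alt(5)$&$\Alt(6)$&$\Alt(7)$&$\Alt(8)$&$\PSL_3(2)$&$\PSL_3(3)$&$\PSp_4(3)$\\\hline
$c(T)$&$3/5$&$7/15$&$3/7$&$3/7$&$3/7$&$5/13$&$2/5$\\
degree&$5$&$15$&$35$&$35$&$7$&$13$&$40$
\end{tabular}
\smallskip
\caption{The exceptions for soluble stabilisers}\label{tab:c}
\end{table}

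Each $c(T)$ is attained by a primitive group with socle $T$, soluble stabiliser and the degree shown. For comparison, the four-conjugates criterion for the soluble radical (see~\cite{FGG}) gives the bound $3/4$ for the fixed point ratios of elements outside the radical. The first assertion of Theorem~\ref{t:sol} is a short deduction from~\cite{BG}, and that paper is also used for Theorem~\ref{t:gap}.

Our notation is standard. We write $\bF^*(G)$ for the generalised Fitting subgroup and $|G|_p$ for the $p$-part of $|G|$. Facts on groups of Lie type are taken from~\cite{GLS}, and data on small groups from~\cite{ATLAS}.

\section{Proof of Theorem~\ref{t:gap}}

We start with some general lemmas. For a $p$-element $x$ of a group $X$, let $\sigma(X,x)$ be the maximum of $|x^X\cap H|/|x^X|$ over the $p$-subgroups $H$ of $X$. This is the proportion of Sylow $p$-subgroups containing $x$. It is also the largest fixed point ratio of $x$ in an action of $X$ whose stabilisers are $p$-groups. For any $x\in X$, define $\tau(X,x)$ as the corresponding maximum over soluble subgroups. For $\sigma$, the first part of the next lemma is \cite[Lemma~3.3]{Gh2}.

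\begin{lemma}\label{l:basic}
Let $\rho$ be $\sigma$ or $\tau$.
\begin{enumerate}
\item If $x\in Y\le X$, then $\rho(X,x)\le\rho(Y,x)$. For $\rho=\sigma$, equality holds if $Y$ is subnormal.
\item If $N\unlhd X$, then $\rho(X,x)\le\rho(X/N,xN)\,\rho(N\gen{x},x)$.
\item If $x$ normalises a $p'$-subgroup $V$ of $X$, then $\sigma(X,x)\le 1/|V:\bC_V(x)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the inequality in (1), restrict the action to $Y$. If $Y$ is normal, then $P\mapsto P\cap Y$ maps the Sylow $p$-subgroups of $X$ onto those of $Y$ with fibres of equal size, which gives the equality. For (2), consider the action of $X/N$ on the $N$-orbits, and the action of $N\gen x$ on each $N$-orbit fixed by $x$. For (3), apply (1) to $V\gen x$, noting that $x^V\cap\gen x=\{x\}$.
\end{proof}

Thus $\rho$ can be bounded by passing to any $x$-invariant section, and we often do this without comment.

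\begin{lemma}[Gheri \cite{Gh1}; see {\cite[Proposition~2.3]{Gh2}}]\label{l:gheri}
If $x$ has order $p^k>1$ and $\bO_p(X)=1$, then $\sigma(X,x)\le 1/(p^k+1)$. Hence, in any group, $\sigma(X,x)\le 1/(p+1)$ for every $p$-element $x\notin\bO_p(X)$.
\end{lemma}

Since $(p+1)^2>p^2+1$, these two lemmas show that, for $N\unlhd X$,
\begin{equation}\label{e:split}
\sigma(X,x)>\frac1{p^2+1}\quad\Longrightarrow\quad x\in\bO_p(N\gen x)\ \text{ or }\ xN\in\bO_p(X/N).
\end{equation}

The next lemma is a quantitative form of an argument in~\cite{PS}.

\begin{lemma}\label{l:two}
Let $H\le M\le X$ and $R\unlhd M$, where $H$ is a $p$-group and $\rho=\sigma$, or $H$ is soluble and $\rho=\tau$. Put $D=x^X$, and suppose that $\rho(M/R,yR)\le c$ for all $y\in (D\cap M)\setminus R$. Then
\[
\frac{|D\cap H|}{|D|}\le c\,\frac{|D\cap M|}{|D|}+(1-c)\frac{|D\cap R|}{|D|}.
\]
\end{lemma}
\begin{proof}
The subgroup $H$ contains a proportion at most $c$ of each $M$-class in $(D\cap M)\setminus R$.
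\end{proof}

\begin{lemma}\label{l:wr}
Let $X=T\wr\gen x$, where $T$ is non-abelian simple and $x$ is a $p$-cycle. Let $H$ be a proper subgroup containing $x$, and let $R$ be the projection of $H\cap T^p$ to a coordinate. The fixed point ratio of $x$ on the cosets of $H$ is at most $|T:R|^{1-p}\le1/5$ if $R\ne T$, and at most $4/15$ if $R=T$.
\end{lemma}
\begin{proof}
If $R\ne T$, then $H\le R\wr\gen x$, and $x$ fixes $|T:R|$ of the $|T:R|^p$ cosets of this subgroup. If $R=T$, then $H\cap T^p$ is a full diagonal subgroup, because $p$ is prime. As $|x^X|=|T|^{p-1}$, the ratio is at most $1/|T|$ for odd $p$. For $p=2$ it is the proportion of elements of $T$ inverted by some automorphism, which is at most $4/15$ \cite[Lemma~2.2]{BG}.
\end{proof}

We use the following consequences of \cite[Theorems~1 and~4, Corollary~3]{BG}.

\begin{theorem}[Burness and Guralnick]\label{t:BG}
Let $X$ be an almost simple primitive group on $\Delta$ with socle $T$, and let $x\in X$ have prime order $p$.
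\begin{enumerate}
\item The ratio $\fpr_\Delta(x)$ is at most $4/7$, $5/14$ or $1/p$ according as $p=2$, $p=3$ or $p\ge5$, unless $X$ is $\Alt(m)$ or $\Sym(m)$ acting on subsets, or $p\ge7$ and $T=\PSL_2(p+1)$.
\item If $\fpr_\Delta(x)>1/3$, then, up to permutation isomorphism, one of the following holds:
\begin{enumerate}
\item $X$ is $\Alt(m)$ or $\Sym(m)$ on $k$-subsets, $1\le k<m/2$; or $X=\Sym(m)$ acts on partitions into two halves and $x$ is a transposition;
\item $X=M_{22}{:}2$ has degree $22$, and $\fpr_\Delta(x)=4/11$;
\item $T=\PSL_d(q)$ acts on $1$-spaces, with $d\ge3$ and $q\le3$;
\item $T=\Sp_d(2)$ acts on $1$-spaces or on the cosets of $\mathrm O_d^\pm(2)$, with $d\ge6$;
\item $T$ is a non-alternating orthogonal group of dimension $d\ge5$ over $\mathbb F_q$, $q\le3$, acting on an orbit of $1$-spaces. Here $q=3$ if $d$ is odd, and $\PSU_4(q)$ is viewed as $\mathrm P\Omega_6^-(q)$.
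\end{enumerate}
If the stabiliser is soluble in {\rm(c)--(e)}, then $T$ is $\PSL_3(2)$, $\PSL_3(3)$ or $\PSp_4(3)$, and $\fpr_\Delta(x)\le c(T)$.
\end{enumerate}
\end{theorem}

The main step is the following proposition.

\begin{proposition}\label{p:as}
Let $X=\gen{T,x}$ be almost simple with socle $T$, where $x$ has order $p$. If $|X|_p\ge p^2$ and $X\not\cong\PSL_3(p)$, then $\sigma(X,x)\le 1/(p^2+1)$.
\end{proposition}

We first deduce Theorem~\ref{t:gap}. The element $g$ fixes a point, so it is a $p$-element and $\sigma(G,g)>1/(p^2+1)$. By Lemma~\ref{l:gheri} it has order $p$. Put $F=\bF^*(G)$. As $\bO_p(F)=1$ and $\bC_G(F)=\bZ(F)$, we have $g\notin\bO_p(F\gen g)$. So \eqref{e:split} gives $gF\in\bO_p(G/F)$. Therefore $F\gen g$ and its normal subgroup
\[
S=[F,g]\gen g
\]
are subnormal in $G$. In particular, $\bO_p(S)=1$ and $\sigma(S,g)=\sigma(G,g)$. If $|S|_p=p$, then $\sigma(S,g)=1/\nu$, and (a) holds.

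Suppose that $|S|_p\ge p^2$. Since $\bF(G)$ is a $p'$-group, $g$ fails to centralise some component $L$ of order divisible by $p$. Put $T=L/\bZ(L)$. If $L^g\ne L$, then Lemma~\ref{l:wr} gives
\[
\sigma(G,g)\le |T|_{p'}^{1-p}\le\max\{p+1,5\}^{1-p}\le 1/(p^2+1),
\]
a contradiction. So $L\unlhd F\gen g$. Applying \eqref{e:split} to $L$, and using $\bO_p(F/L)=1$, we get $[F,g]=L$. Now $\bC_S(L)$ is an abelian normal subgroup of $S$, so it is a $p'$-group and equals $\bZ(L)$. Proposition~\ref{p:as} yields $S/\bZ(L)\cong\PSL_3(p)$, so $S$ is $\SL_3(p)$ or $\PSL_3(p)$. Among the $(p+1)(p^2+p+1)$ Sylow $p$-subgroups of $S$, a transvection lies in $2p+1$ and any other element of order $p$ lies in one. Thus (b) holds.

It remains to prove Proposition~\ref{p:as}. We write $\sigma=\sigma(X,x)$ and $D=x^X=x^T$, and let $P$ be a Sylow $p$-subgroup of $X$ containing $x$.

\subsection{Sporadic groups}
When $p$ is odd, we include the Tits group here. As $D\cap P$ lies in one coset of $P\cap T$, we have $\sigma\le|T|_p/|D|$. The centraliser orders in~\cite{ATLAS} show that $|D|\ge(p^2+1)|T|_p$, unless $p=2$ and one of the following occurs.

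The first possibility is that $x$ is a $3$-transposition of $Fi_{22}$. Then $x$ lies in a subgroup $\Sym(5)$, and $\sigma\le1/5$ by the next subsection. The other possibilities are in Table~\ref{tab:sp}. In each of them, the normaliser $M$ of $M_0$ in $X$ is a maximal subgroup of odd index, and
\[
|D\cap\bO_2(M)|\le|\bO_2(M_0)|\le|D|/9.
\]
Lemmas~\ref{l:gheri} and~\ref{l:two}, with Theorem~\ref{t:BG}(2), give $\sigma\le\frac13\cdot\frac4{11}+\frac23\cdot\frac19<\frac15$.

\begin{table}[ht]
\begin{tabular}{lll|lll}
$T$&$|D|$&$M_0$&$T$&$|D|$&$M_0$\\\hline
$M_{22}$&$330$&$2^4{:}\Alt(6)$&$Fi_{22}$&$61776$&$2^{10}{:}M_{22}$\\
$J_2$&$315$&$2^{1+4}{:}\Alt(5)$&$Fi_{23}$&$31671$&$2^{11}.M_{23}$\\
$HS$&$1100$&$4^3{:}\PSL_3(2)$&$Fi_{24}'$&$306936$&$2^{11}.M_{24}$\\
$Co_2$&$56925$, $1024650$&$2^{1+8}{:}\Sp_6(2)$&$B$&$13571955000$&$2^{1+22}.Co_2$
\end{tabular}
\smallskip
\caption{Small classes of involutions}\label{tab:sp}
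\end{table}

\subsection{Alternating groups}
Let $T=\Alt(m)$, and suppose first that $p=2$. A Sylow $2$-subgroup of $\Sym(5)$ contains $2$ of the $10$ transpositions and $3$ of the $15$ double transpositions. An involution in $\Sym(m)$ acts non-trivially on an invariant $5$-set, or as a triple transposition on an invariant $6$-set. In the latter case, an automorphism of $\Sym(6)$ takes it to a transposition. Hence $\sigma\le1/5$. If $x\notin\Sym(m)$, then $X=\PGL_2(9)$ and $x$ inverts an element of order $5$, so Lemma~\ref{l:basic}(3) applies.

If $p$ is odd, then $m\ge2p$, and $x$ acts non-trivially on an invariant set of size $2p$. So we may take $m=2p$. Each Sylow $p$-subgroup has two orbits of size $p$, and $x$ determines the orbits of any Sylow subgroup containing it. Thus $\sigma\le2/\binom{2p}{p}\le1/(p^2+1)$.

\subsection{Groups of Lie type in characteristic $p$}
Let $T$ be non-alternating, and let $K$ be a centre-free group of Lie type in characteristic $p$ with $K'=T$. Let $W$ be the Weyl group of its $BN$-pair and $h$ the Coxeter number of $W$. For a simple reflection $s$ put $q_s=|BsB:B|$, and let $q_0$ be the least $q_s$. The use of Hoffman's bound on opposition graphs in the next lemma follows De Beule, Mattheus and Metsch~\cite{DMM}.

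\begin{lemma}\label{l:hoff}
Every non-identity $p$-element $y\in K$ satisfies $\sigma(K,y)\le1/(1+q_0^{h/2})$.
\end{lemma}
\begin{proof}
Identify the Sylow $p$-subgroups with the chambers of the building. Opposite Sylow subgroups meet trivially, so those containing $y$ form a coclique in the opposition graph. This graph has valency $k=\prod_tq_t$. Here $t$ runs over the reflections of $W$, and $q_t=q_s$ if $t$ is conjugate to $s$.

By Springer's formula (see \cite[Theorem~9.2.2]{GP} and \cite{Br}), every other eigenvalue $\lambda$ of the graph satisfies
\[
\frac{|\lambda|}{k}=\prod_tq_t^{-d_t},\qquad d_t=\frac12\Bigl(1-\frac{\chi(t)}{\chi(1)}\Bigr),
\]
for some non-trivial irreducible character $\chi$ of $W$. The codimension of the fixed space of $t$ is $d_t\chi(1)$. The simple reflections have no common non-zero fixed vector, so $\sum_sd_s\ge1$. A class of reflections containing $j$ simple ones has $jh/2$ elements, so $\sum_td_t\ge h/2$. Thus $|\lambda|\le kq_0^{-h/2}$. By Hoffman's bound, a coclique has density at most $|\lambda|/(k+|\lambda|)$, where $\lambda$ is the least eigenvalue.
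\end{proof}

If $x\in K$, the lemma gives $\sigma\le1/(p^2+1)$ unless $q_0=p$ and $h\le3$. In that case $X$ is $\PSL_2(p)$ or $\PSL_3(p)$, and both are excluded.

Now let $x\notin K$. Then $K=T$ and $x$ is not inner-diagonal. Suppose that $\sigma>1/(p^2+1)$. Let $B$ be the Borel subgroup of $T$ containing $P\cap T$. Let $Q\ge B$ be an $x$-invariant proper parabolic subgroup, and put $M=Q\gen x$. Theorem~\ref{t:BG}(1), applied to a maximal overgroup of $M$, gives
\[
|D\cap M|/|D|\le(p+1)/(p^2+1).
\]
By Lemmas~\ref{l:gheri} and~\ref{l:two}, $D$ therefore meets $\bO_p(M)$. Since $D\cap M\subseteq Qx$, we conclude that $x$ induces an inner automorphism on $Q/\bO_p(Q)$.

Assume that $x$ has at least two orbits on the nodes of the Coxeter diagram. Applying the conclusion to the parabolic subgroup of each orbit, we see that $x$ fixes every node and is inner-diagonal on every rank one Levi factor. This is impossible. Indeed, modulo inner-diagonal automorphisms, $x$ is then a field automorphism or a graph automorphism of a twisted group, and it induces a non-trivial field automorphism on one of these factors.

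So $x$ is transitive on the nodes. Taking $Q=B$, we find that $x$ centralises the Cartan subgroup $B/\bO_p(B)$. If $T$ has rank one, this subgroup is cyclic and $x$ acts on it as a non-trivial power map. Hence $p=2$, and $T$ is $\PSL_3(q)$ or $\Sp_4(q)$. Here $x$ interchanges two cyclic subgroups of order $q-1$ which generate the Cartan subgroup. These coincide only for $\PSL_3(2)$ and $\PSL_3(4)$. In those groups $x$ inverts an element of order $7$, so $\sigma\le1/7$, a contradiction.

\subsection{Groups of Lie type in characteristic $r\ne p$}
We may assume that $T$ is not isomorphic to a group already treated. Viewing $G_2(2)'$ as $\PSU_3(3)$ and ${}^2G_2(3)'$ as $\PSL_2(8)$, we have $T=\bO^{r'}(\cG^\varphi)$ for a simple adjoint algebraic group $\cG$ and a Steinberg endomorphism $\varphi$. Suppose that $\sigma>1/(p^2+1)$.

Let $Q$ be any $x$-invariant proper parabolic subgroup of $T$, with unipotent radical $U$. Then $\bC_X(U)\le U$ by \cite[Theorem~2.6.5 and Corollary~3.1.4]{GLS}. Lemma~\ref{l:basic}(3) and \eqref{e:split} give
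\begin{equation}\label{e:par}
1<|U:\bC_U(x)|\le p^2\qquad\text{and}\qquad xU\in\bO_p(Q\gen x/U).
\end{equation}

\case{Case 1: $x$ is a field or graph-field automorphism.}%
This includes the involutory graph automorphisms of $G_2(3^a)$. By \cite[Proposition~4.9.1]{GLS}, $x$ is conjugate to a standard automorphism. So it normalises a Borel subgroup whose radical satisfies $|U|=u^p$, where $u=|\bC_U(x)|$. Now $u^{p-1}\le p^2$ forces $(p,u)=(2,3)$, $(3,2)$ or $(5,2)$, and $T=\PSL_2(u^p)$. The groups $\PSL_2(9)\cong\Alt(6)$ and $\PSL_2(8)\cong{}^2G_2(3)'$ have been treated, and for $\PSL_2(32)$ we have $|X|_5=5$.

\case{Case 2: $x\in\cG^\varphi$ and $\bC_\cG(x)^\circ$ is a torus.}%
Let $h$ now be the Coxeter number of $\cG$. The element $x$ corresponds to a coweight in the interior of $p$ times the fundamental alcove. As the highest root has height $h-1$, we have $p\ge h$.

If $p>h$, then $p$ does not divide the order of the Weyl group. So every Sylow $p$-subgroup of $\cG^\varphi$ lies in a maximal torus \cite[II.5.19]{SS}. The only maximal torus containing $x$ is $\bC_\cG(x)^\circ$, so $x$ lies in a unique Sylow subgroup. As $P$ is abelian, it meets one of its conjugates trivially~\cite{Bro}. Hence $X$ has more than $|P|\ge p^2$ Sylow $p$-subgroups, a contradiction.

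If $p=h$, then $\cG$ has type $A_{p-1}$. For $p=2$ we have $T=\PSL_2(q)$ with $q>7$ odd. The involution $x$ inverts cyclic subgroups whose orders are the odd parts of $q-1$ and $q+1$. One of these is at least $5$, contrary to Lemma~\ref{l:basic}(3). For odd $p$, the group $\cG^\varphi$ is $\PGL_p(q)$ or $\mathrm{PGU}_p(q)$. The centraliser of $x$ and a Sylow $p$-subgroup each lie in the normaliser of a maximal torus, and each has order at most $p(q+1)^{p-1}$. Therefore
\[
\sigma\le\frac{p^2(q+1)^{2p-2}}{|\PGL_p(q)|}\le\frac1{p^2+1}
\]
unless $(p,q)=(3,2)$. In that case $X=\PSL_3(2)$ and $|X|_3=3$.

\case{Case 3: $x$ is a graph automorphism or a non-regular element of $\cG^\varphi$.}%
Here $\bC_\cG(x)^\circ$ is not a torus (for graph automorphisms see \cite[Sections~4.5 and~4.7]{GLS}). So $x$ centralises a non-trivial $r$-element, and by the Borel--Tits theorem it normalises a proper parabolic subgroup. Let $Q$ be a minimal $x$-invariant parabolic subgroup, with radical $U$ and set of Levi nodes $J$. The number of parabolic subgroups opposite to $Q$ is $|U|$, so $x$ normalises one of them. We thus obtain an $x$-invariant Levi subgroup $L_I\ge L_J$ for every $x$-invariant set of nodes $I\supseteq J$. The group $\bO^{r'}(L_I)$ is a central product of groups of Lie type, one for each connected component of $I$. We call them the \emph{factors} of $L_I$.

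Let $I$ be proper and let $K$ be a factor of $L_I$. By \eqref{e:par}, $[L_I,x]\le\bO_p(L_I)$. Hence $K^x=K$, since otherwise $[u,x]$ would be a non-trivial $r$-element for each non-trivial $r$-element $u\in K$. As $K$ is generated by $r$-elements and $\bZ(K)$ is an $r'$-group, an automorphism which is trivial on $K/\bZ(K)$ is trivial on $K$. So either $x$ centralises $K$, or $\bO_p(K/\bZ(K))\ne1$. In the latter case
\begin{equation}\label{e:four}
(p,K/\bZ(K))\ \text{ is one of }\ (2,\PSL_2(3)),\ (3,\SL_2(2)),\ (3,\PSU_3(2)),\ (5,{}^2B_2(2)).
\end{equation}
These four groups are Frobenius groups. From their automorphism groups we see that, if $x$ does not centralise $K$, then it acts on $K$ as a non-central element $k\in\bO_p(K)$. In particular, $x$ then normalises no proper parabolic subgroup of $K$.

By the minimality of $Q$, no factor of $L_J$ is centralised by $x$. Thus $J$ consists of pairwise non-adjacent nodes fixed by $x$, with factors as in \eqref{e:four}.

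We claim that the nodes outside $J$ form a single $x$-orbit. Suppose not, and let $O$ be any such orbit. A factor of $L_{J\cup O}$ involving a node of $O$ meets $Q$ in an $x$-invariant proper parabolic subgroup, so it is centralised by $x$. Hence no node of $O$ is adjacent to a node of $J$. As $O$ was arbitrary and the diagram is connected, $J$ is empty. But then $x$ centralises all the rank one Levi factors, and these generate $T$. This proves the claim.

\smallskip
\emph{Suppose that $p=2$.} By \eqref{e:par} we have $|U:\bC_U(x)|=3$. So $[U,x]$ is a central subgroup of order $3$ and $U=[U,x]\times\bC_U(x)$. If $J$ is empty, then $T$ is $\PSU_3(q)$, ${}^2G_2(q)$ or $\PSL_3(q)$. In these groups $\bZ(U)\le U'$, a contradiction. So $J$ is non-empty.

Assume that $L_J$ has a factor $K\cong\SL_2(3)$, with central involution $z$. Then $x^j=xz$ for some $j\in\bO_2(K)\cong Q_8$. So $V=[U,z]\le[U,x][U,x^j]$ is elementary abelian of order at most $9$. Also $V\ne1$ and $z$ inverts $V$. Hence $V$ is the absolutely irreducible $2$-dimensional $Q_8$-module. Since $xk^{-1}$ centralises $K$, it acts on $V$ as $\pm1$. Then $x$ has order $4$ on $V$, which is absurd.

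So all factors of $L_J$ are isomorphic to $\PSL_2(3)$. For the corresponding simple root $\alpha$, this means that $\gen{\beta,\alpha^\vee}$ is even for every root $\beta$. Thus $\alpha$ is the short simple root in type $B_\ell$, and the claim gives $\ell=2$. But $\PSp_4(3)\cong\PSU_4(2)$ has been treated.

\smallskip
\emph{Suppose that $p$ is odd.} If $J$ is empty, then $T$ has rank one. As $x$ is not regular, $T=\PSU_3(q)$ and $x$ is a pseudo-reflection, with $p$ dividing $q+1$. Now $|U:\bC_U(x)|=q^2\le p^2$ gives $p=q+1\ge5$. The group $P$ is diagonal and contains three conjugates of $x$. So $\sigma=3/(q^2(q^2-q+1))\le1/(p^2+1)$, a contradiction.

So $J$ is non-empty. The factor ${}^2B_2(2)$ occurs only in ${}^2F_4(2)$, so $p=3$ and $q=2$. By the claim and the description of $J$, the group $T$ is one of
\[
\PSL_3(2),\ \PSL_4(2),\ \Sp_4(2)',\ G_2(2)',\ \PSU_4(2),\ {}^2F_4(2)',\ \PSU_5(2),\ \Sp_6(2),\ \Omega_8^+(2),\ {}^3D_4(2).
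\]
The first has $|X|_3=3$, and the next five are isomorphic to groups already treated. Since $|U:\bC_U(x)|$ is a power of $2$ congruent to $1$ modulo $3$, it equals $4$ by \eqref{e:par}.

For $\PSU_5(2)$, the quotient $U/\bZ(U)$ is the natural module for $K=\SU_3(2)$. On it $x$ acts as a scalar multiple of $k$, which has three distinct eigenvalues. So $|U:\bC_U(x)|\ge16$, a contradiction.

In the last three groups, take a factor $K=\SL_2(2)$ with simple root $\alpha$, choosing $\alpha$ short in type $C_3$. For an involution $j\in K$ we have $x^{-1}x^j=k$, so $|U:\bC_U(k)|\le16$. On the other hand, $k$ is conjugate in the algebraic Levi subgroup to $\alpha^\vee(\zeta)$, where $\zeta$ has order $3$. So $|U:\bC_U(k)|=2^e$, where $e$ counts the roots $\beta$ of the radical for which $3$ does not divide $\gen{\beta,\alpha^\vee}$. We have $e=6$ in type $C_3$ and $e=8$ in type $D_4$. This contradiction completes the proofs of Proposition~\ref{p:as} and Theorem~\ref{t:gap}.

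\section{Proof of Theorem~\ref{t:bounded}}

In this section \emph{bounded} means bounded above in terms of $\varepsilon$ alone.

\begin{lemma}\label{l:decay}
Let $X=\gen{T,x}$ be almost simple with socle $T$, where $x\ne1$ is a $p$-element with $\sigma(X,x)\ge\varepsilon$. Then $|T|$ is bounded.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:gheri}, $p<1/\varepsilon$. Put $D=x^T$. Since $|T|\le|D|!$, we may assume that $|D|>2/\varepsilon^2$. By the Cauchy--Schwarz inequality, two distinct elements $y,z\in D$ lie together in a proportion at least $\varepsilon^2/2$ of the Sylow $p$-subgroups. Replacing $x$ by a power of $y^{-1}z$, and $\varepsilon$ by $\varepsilon^2/2$, we may assume that $X=T$ and that $x$ has order $p$. We may ignore finitely many groups $T$.

Let $T=\Alt(m)$. If $x$ has at least $3j$ cycles of length $p$, then it acts non-trivially on each factor of an invariant subgroup $\Alt(3p)^j$, and so $\varepsilon\le3^{-j}$. Thus $x$ acts as a single $p$-cycle on an invariant set of size $m'$, with $m-m'$ bounded. A Sylow $p$-subgroup of $\Sym(m')$ contains fewer than $m'$ of the at least $\binom{m'}2$ $p$-cycles. So $m$ is bounded.

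If $T$ is of Lie type in characteristic $p$, apply Lemma~\ref{l:hoff}. In any other characteristic, fixed point ratios of non-identity elements tend to zero with growing field size $q$ \cite[Theorem~1]{LS}. So $q$ is bounded, and we may assume that $T$ is classical, with natural module $V$ of large dimension.

Lift $x$ to a semisimple isometry $\hat x$ with $\hat x^p$ scalar. Then $V$ is an orthogonal sum of non-degenerate invariant subspaces of dimension at most $2p$. These fall into boundedly many types as $\gen{\hat x}$-modules with a form. The sum of three summands of the same type contains a non-zero invariant totally singular subspace, embedded diagonally. Set aside at most two summands on whose sum $\hat x$ is not scalar. From the others we obtain an invariant totally singular subspace $Y$ such that $\dim Y$ tends to infinity with $\dim V$ and $\hat x$ is not scalar on $Y^\perp/Y$. In the linear case, use a direct sum and read $V$ for $Y^\perp$.

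The unipotent radical of the stabiliser of $Y$ has the quotient $\mathrm{Hom}(Y^\perp/Y,Y)$. The fixed space of $x$ on this quotient has codimension at least $\dim Y$. Lemma~\ref{l:basic}(3) gives $\varepsilon\le q^{-\dim Y}$, so $\dim V$ is bounded.
\end{proof}

We also need the following result \cite[Lemma~3.4]{FGG}.

\begin{lemma}[Flavell, Guest and Guralnick]\label{l:FGG}
If $Y=\gen{t^Y}$ is soluble and $W$ is a non-trivial irreducible $Y$-module over any field, then $\dim\bC_W(t)\le\frac34\dim W$.
\end{lemma}

Let $S$ be the smallest subnormal subgroup of $G$ containing $g$. Then
\begin{equation}\label{e:S}
S=\gen{g^S},\qquad\bO_p(S)=1,\qquad\sigma(S,g)\ge\varepsilon.
\end{equation}
We show that \eqref{e:S} implies that $|S|$ is bounded. If $\varepsilon>1/3$, then $S=1$ by Lemma~\ref{l:gheri}. So we may assume inductively that the assertion holds for $3\varepsilon$, and that $g\ne1$. The order of $g$ is less than $1/\varepsilon$.

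Put $F=\bF^*(S)$ and $\bar S=S/F$, and let $Q$ be the preimage of $\bO_p(\bar S)$. As $g\notin\bO_p(F\gen g)$, Lemmas~\ref{l:basic} and~\ref{l:gheri} give $\sigma(S/Q,gQ)\ge3\varepsilon$. Hence $|S:Q|$ is bounded.

\case{Step 1: the centraliser of $g$ in $F$.}%
We have $|\bF(S):\bC_{\bF(S)}(g)|\le1/\varepsilon$. Each $\gen g$-orbit of components not centralised by $g$ contributes a factor at most $1/3$ in Lemma~\ref{l:basic}(2). So $g$ centralises all but boundedly many components. For a remaining orbit, take a power of $g$ acting with order $p$ on the product of its members. Lemma~\ref{l:decay} or Lemma~\ref{l:wr} bounds the order of the simple quotient $T$; in the second case we use $|T|\le(|T|_{p'})!$. So these components have bounded order, and $|F:\bC_F(g)|$ is bounded. Since $S=\gen{g^S}$, every component is conjugate to one of these and has bounded order.

Choose $S_0$ generated by boundedly many conjugates of $g$ with $S=QS_0$. Then $m=|F:\bC_F(S_0)|$ is bounded, and $S_0$ centralises all but boundedly many components.

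\case{Step 2: $|[\bar Q,\bar t]|$ is bounded for every $p'$-element $t\in S_0$.}%
By coprime action, the soluble group $Y=[\bar Q,\bar t]\gen{\bar t}$ is generated by the $Y$-conjugates of $\bar t$. It acts on the factors of an $S$-chief series of $\bF(S)$. Let $W_1,W_2,\dots$ be the non-trivial $Y$-composition factors of these modules. Lemma~\ref{l:FGG} gives
\[
\prod_i|W_i|\le\prod_i|W_i:\bC_{W_i}(t)|^4\le m^4.
\]
The same lemma, applied to the rational permutation module on the set of components, shows that $Y$ moves boundedly many components. Suppose that a component $L$ is fixed by $Y$ and centralised by $t$. Then $Y$ has trivial image in $\mathrm{Out}(L)$, because it is the normal closure of $\bar t$.

Consequently, a subgroup $A$ of bounded index in $[\bar Q,\bar t]$ centralises every $W_i$, fixes every component, and induces only inner automorphisms on each component. A $p$-element of $Q$ with image in $A$ centralises the $p'$-group $\bF(S)$, by coprime action. It therefore induces an inner automorphism on $F$, and so lies in $F$. Thus $A=1$, as required.

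\case{Step 3: conclusion.}%
Choose a bounded set $\mathcal T$ of $p'$-elements of $S_0$ whose images include all $p'$-elements of $S/Q$. By the Schur--Zassenhaus theorem, every $p'$-element of $\bar S$ is $\bar Q$-conjugate to $\bar t$ for some $t\in\mathcal T$. By Step~2, $\bar S$ has boundedly many $p'$-elements. They generate $\bar S$ together with $\bar g$, since a $p$-group generated by one conjugacy class is cyclic.

Hence $S=FS_1$, where $S_1$ is generated by $g$ and boundedly many conjugates of elements of $\mathcal T$. In particular, $|F:\bC_F(S_1)|$ is bounded. So $S_1$ has boundedly many $F$-conjugates. These contain $g^S$ and so generate $S$. It follows that $|F:\bZ(S)|$ is bounded. As $\bF^*(S/\bZ(S))=F/\bZ(S)$, the index $|S:\bZ(S)|$ is bounded, and so is $|S'|$ by Schur's theorem. Finally, $S/S'$ is generated by the image of $g$, which has bounded order. This proves Theorem~\ref{t:bounded}.

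\section{Proof of Theorem~\ref{t:sol}}

Put $c(T)=1/3$ for the non-abelian simple groups $T$ not in Table~\ref{tab:c}.

\begin{proposition}\label{p:sol}
If $X$ is almost simple with socle $T$ and $1\ne x\in X$, then $\tau(X,x)\le c(T)$.
\end{proposition}
\begin{proof}
We use induction on $|X|$. We may assume that $x$ has prime order $p$, that $X=\gen{T,x}$, and that $\tau(X,x)>1/3$. Put $D=x^X$. Let $H$ be a soluble subgroup containing $x$ and attaining $\tau(X,x)$, and let $M$ be a maximal subgroup containing $H$. Then $M$ is core-free, and the action on its cosets is listed in Theorem~\ref{t:BG}(2).

\case{Case (a).}%
The transpositions in $H$ generate a direct product of symmetric groups of degrees at most $4$. So there are at most $6,7,9,12,12$ of them for $m=5,6,7,8,9$, and at most $3m/2$ in general. Dividing by $\binom m2$ proves the result for transpositions, and hence also for triple transpositions in $\Sym(6)$. For the other elements with $m\le6$, inspection of the soluble subgroups gives $\tau=2/5$ for $3$-cycles in $\Alt(5)$, and $\tau\le1/3$ otherwise.

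Let $m\ge7$, and suppose that $x$ is not a transposition. We derive the contradiction $\tau\le1/3$. If $p\ge5$, restrict to the support of one cycle. A soluble group of degree $p$ contains at most $p-1$ elements of order $p$, so $\tau\le2/(p-2)!\le1/3$. If $p=3$, restrict to an invariant $6$-set on which $x$ is non-trivial. If $p=2$ and $x$ has a fixed point, restrict to a $5$-set on which $x$ is a double transposition. If $x$ is a fixed-point-free involution, then it fixes no $k$-subset for odd $k$. For even $k$ its fixed point ratio on $k$-subsets is $\binom{m/2}{k/2}/\binom mk\le1/\binom{m/2}{k/2}\le1/4$.

\case{Cases (b)--(e).}%
If $M$ is soluble, the last assertion of Theorem~\ref{t:BG} applies. Otherwise, let $R$ be the soluble radical of $M$. Then $M/R$ is almost simple. Its socle is $\Alt(5)$ only when $T=\Omega_6^-(2)\cong\PSp_4(3)$ acts on $27$ singular $1$-spaces. Theorem~\ref{t:BG} gives $|D\cap M|/|D|\le4/7$.

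We claim that $a=|D\cap R|/|D|$ is at most $1/9$. In case (b), and for $M=\mathrm O_d^\pm(2)$ in case (d), we have $R=1$. In the other cases $M$ is the stabiliser of a $1$-space $\gen v$ of the natural module $V$. The group $R$ consists of the elements which are scalar on $V/\gen v$ in the linear case, and on $v^\perp/(v^\perp\cap\gen v)$ otherwise.

If $x\in R$, choose a preimage $\hat x$ for which this scalar is $1$. The image of $\hat x-1$ then contains $v$. It has dimension $1$ in the linear case and at most $2$ otherwise. As this dimension is less than $d/2$, the preimage $\hat x$ does not depend on $v$. So $x$ lies in the radical of the stabiliser of at most one point in the linear case, and of at most $q+1$ points otherwise. The degree is at least $15$ in the linear case. Otherwise it is at least $27$ for $q=2$ and at least $36$ for $q=3$. The claim follows.

By induction and Lemma~\ref{l:two}, for the action of degree $27$ we get
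\[
\tau(X,x)\le\tfrac35\cdot\tfrac47+\tfrac25\cdot\tfrac19<\tfrac25=c(T),
\]
and in all other cases we get
\[
\tau(X,x)\le\tfrac7{15}\cdot\tfrac47+\tfrac8{15}\cdot\tfrac19<\tfrac13.\qedhere
\]
\end{proof}

Now let $G$ be as in Theorem~\ref{t:sol}. Choose $g$ of prime order moving exactly $\m_\Omega(G)$ points, so that $\fpr_\Omega(g)>1/3$. The group $F=\bF(G)$ has odd order. It is semiregular, because $F\cap G_\omega$ is subnormal in $G$. On each $F$-orbit, $g$ therefore fixes either no point or $|\bC_F(g)|$ points. So $|F:\bC_F(g)|<3$, and $g$ centralises $F$. Since $g\notin F$ and $\bF^*(G)$ contains its centraliser, $g$ fails to centralise some component $L$. Put $T=L/\bZ(L)$.

Let $E$ be the product of the $\gen g$-conjugates of $L$, and put $K=E\gen g$. Choose a $K$-orbit on which the fixed point ratio of $g$ is at least $\fpr_\Omega(g)$, and a point $\omega$ of this orbit fixed by $g$. The subnormal subgroup $E$ is not contained in $K_\omega$. As $E$ is perfect and $C=\bC_K(E)$ is abelian, $K_\omega C$ is a proper subgroup of $K$. The fixed point ratio of $gC$ on the cosets of $K_\omega C/C$ is at least $\fpr_\Omega(g)>1/3$.

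If $L^g\ne L$, then $K/C\cong T\wr\gen g$, contrary to Lemma~\ref{l:wr}. So $K/C=\gen{T,gC}$ is almost simple, and every maximal subgroup containing $K_\omega C/C$ is core-free. Theorem~\ref{t:BG}(2) gives the first assertion. If $G_\omega$ is soluble, then Proposition~\ref{p:sol} gives $1/3<\fpr_\Omega(g)\le c(T)$. This completes the proof of Theorem~\ref{t:sol}.

\begin{thebibliography}{99}
\bibitem{Bro} J.~S.~Brodkey, A note on finite groups with an abelian Sylow group, \textit{Proc. Amer. Math. Soc.} \textbf{14} (1963), 132--133.
\bibitem{Br} A.~E.~Brouwer, The eigenvalues of oppositeness graphs in buildings of spherical type, \textit{Contemp. Math.} \textbf{531} (2010), 1--10.
\bibitem{BG} T.~C.~Burness, R.~M.~Guralnick, Fixed point ratios for finite primitive groups and applications, \textit{Adv. Math.} \textbf{411} (2022), 108778; arXiv:2112.03967.
\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.
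\bibitem{DMM} J.~De Beule, S.~Mattheus, K.~Metsch, An algebraic approach to Erd\H{o}s--Ko--Rado sets of flags in spherical buildings, arXiv:2007.01104.
\bibitem{FGG} P.~Flavell, S.~Guest, R.~Guralnick, Characterizations of the solvable radical, \textit{Proc. Amer. Math. Soc.} \textbf{138} (2010), 1161--1170; arXiv:0902.1668.
\bibitem{GP} M.~Geck, G.~Pfeiffer, \textit{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{Gh1} P.~Gheri, Subnormalizers and the degree of nilpotence in finite groups, \textit{Proc. Amer. Math. Soc.} \textbf{149} (2021).
\bibitem{Gh2} P.~Gheri, Subnormalizers and solvability in finite groups, arXiv:2007.03554.
\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \textit{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GM} R.~Guralnick, K.~Magaard, On the minimal degree of a primitive permutation group, \textit{J. Algebra} \textbf{207} (1998), 127--145.
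\bibitem{LS} M.~W.~Liebeck, J.~Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \textit{Proc. London Math. Soc.} \textbf{63} (1991), 266--314.
\bibitem{PS} P.~Poto\v{c}nik, P.~Spiga, On the minimal degree of a transitive permutation group with stabilizer a $2$-group, \textit{J. Group Theory} \textbf{24} (2021); arXiv:2004.07167.
\bibitem{SS} T.~A.~Springer, R.~Steinberg, Conjugacy classes, in \textit{Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. \textbf{131}, Springer, 1970, 167--266.
\end{thebibliography}

\end{document}
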